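\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Classification of convex ancient solutions]{Classification of Convex Ancient Solutions to Anisotropic Curve Shortening Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We classify the convex ancient solutions to anisotropic curve shortening flow for every smooth factor $g:S^1\to\rr_+$, without assuming that they lie in a slab. Each one is a translator, an oval in a slab, a self-shrinker, or a solution that connects two different self-shrinkers. We show that connecting solutions exist if and only if the self-shrinker is not unique, and that they can form families of arbitrarily large dimension. The classification holds for all speeds $g\kappa^\alpha$ with $\frac12<\alpha\le1$. For $g\equiv1$ this settles the remaining range $\frac12<\alpha\le\frac23$ of the uniqueness problem for ovals.

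\section{Introduction}

Fix a smooth function $g:S^1\to\rr_+$ and an exponent $\alpha\in(\frac12,1]$. Let $M^1$ be $\rr$ or $S^1$, and let $I$ be an interval. We study smooth families of proper embeddings $X:M^1\times I\to\rr^2$ which satisfy, up to reparametrization,
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-g(\N)\,\kappa^\alpha\,\N .
\end{equation}
Each curve $\Gamma_t=X(M^1,t)$ is assumed to bound a closed convex set $K_t$, with outward unit normal $\N$ and curvature $\kappa>0$. In particular, stationary lines are left out. The case $\alpha=1$ is Anisotropic Curve Shortening Flow (ACSF), which is Curve Shortening Flow (CSF) when $g\equiv1$. A solution is \emph{ancient} if $I$ is unbounded below, and \emph{entire} if the sets $K_t$ cover the plane. By an \emph{oval} we mean a compact ancient solution that lies in a slab, and by a \emph{shrinker} a compact solution that contracts homothetically.

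ACSF arises as a model for the motion of phase boundaries, see Angenent--Gurtin \cite{AG}. By work of Gage \cite{gage} and Gage--Li \cite{GL}, it always has a shrinker, and it has only one if $g$ is $\pi$-periodic. Yagisita \cite{yag} showed that uniqueness can fail without this symmetry, and Novaga--Stancu \cite{NS} recently found factors with arbitrarily many shrinkers.

For CSF, the convex ancient solutions are known through the work of Daskalopoulos--Hamilton--\v{S}e\v{s}um \cite{DHS}, Wang \cite{wang} and Bourni--Langford--Tinaglia \cite{BLT}. Wang's part is that a solution which lies in no slab is a shrinking circle, and Chen \cite{chen} extended this to $g\equiv1$, $\alpha\in(\frac12,1]$. For these flows Bourni et al.\ \cite{betal} classified the noncompact solutions and constructed ovals. They proved that the ovals are unique when $\alpha>\frac23$, which is when the area between a translator and its asymptotes is finite. Sheng--Zhu \cite{SZ} proved that convex ancient solutions are entire or lie in a slab for a large class of rotation invariant speeds of degree one. Their slab estimate needs only that the speed be comparable to the mean curvature, so it overlaps with the case $\alpha=1$ of Theorem \ref{dichotomy} below. The work closest to ours is that of Bourni--Richards \cite{BR}. They constructed the translators and ovals of ACSF and proved that there are no other convex ancient solutions \emph{in a slab}.

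Here we remove the slab hypothesis, with no condition on $g$, and we treat all $\alpha\in(\frac12,1]$. This is exactly the range of exponents for which ovals exist (Remark \ref{range}). Our main result is the following.

\begin{mainthm}
Let $g:S^1\to\rr_+$ be smooth and let $\alpha\in(\frac12,1]$. Up to translations in space and time, every convex ancient solution to \eqref{flow} is exactly one of the following.
\begin{enumerate}[label=(\roman*)]
\item A translator in a slab. For each $v\in S^1$ and $w>0$, exactly one moves in the direction $v$ and has a smallest slab of width $w$.
\item An oval. For each $v\in S^1$ and $w>0$, exactly one has a smallest slab that is parallel to $v$ and of width $w$.
\item A shrinker.
\item A connecting solution: a compact entire solution whose rescalings converge smoothly to one shrinker as $t\to-\infty$, and to a different shrinker at the extinction time.
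\end{enumerate}
Connecting solutions exist if and only if there is more than one shrinker.
\end{mainthm}

Thus for ACSF with $\pi$-periodic $g$ the list is the same as for CSF, and the restriction $\alpha>\frac23$ in \cite{betal} can be dropped (Corollary \ref{cor}). For generic $g$, the entire solutions make up finitely many unstable manifolds (Proposition \ref{unstable}). Their dimension is unbounded already for ACSF with $g=1+\rho\cos\theta$ (Corollary \ref{large}). We do not determine which pairs of shrinkers are connected.

The proof rests on the fact that, by the Harnack inequality, the speed of a compact ancient solution is the support function of a convex body. An elementary estimate for this body (Lemma \ref{static}) gives a closed differential inequality for the entropy. From it we obtain the alternative between slab and type I behavior, the existence of ovals, and the decay needed for their uniqueness.

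\section{Preliminaries}

We begin with notation, the evolution equations, and the Harnack inequality.

We parametrize by the normal angle, so that $\N=(\cos\theta,\sin\theta)$, and take time derivatives at fixed $\theta$. Set
\[
h=\langle X,\N\rangle,\qquad V=g\kappa^\alpha,\qquad p=\frac1\alpha\in[1,2),\qquad f=g^p .
\]
We put $q=\frac1{p-1}$ if $p>1$ and $q=4$ if $p=1$, so that always $q>1$. We let $\Phi(x)=\frac{x^{1-p}}{1-p}$ if $p>1$ and $\Phi(x)=\log x$ if $p=1$. Integrals are over $S^1$ with respect to $\theta$, and positive constants $c,C$ depend only on $\alpha$, $\min g$ and $\max g$, unless we say otherwise. Rotating the coordinates therefore does not affect the constants.

The flow is invariant under translations and under the dilations $K_t\mapsto\lambda K_{t/\lambda^{1+\alpha}}$, which preserve $|t|^{1/(1+p)}V$. By Andrews \cite{A98}, every smooth closed convex curve with $\kappa>0$ has a unique evolution, which stays smooth with $\kappa>0$ until it shrinks to a point in finite time. Compact solutions are always continued up to that time.

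\begin{proposition}
Every solution satisfies
\begin{equation}\label{evol}
h_{\theta\theta}+h=fV^{-p},\qquad h_t=-V,\qquad V_t=\frac{V^{1+p}}{pf}(V_{\theta\theta}+V).
\end{equation}
The difference $u=h-\bar h$ of two solutions satisfies
\begin{equation}\label{diff}
u_t=A\,(u_{\theta\theta}+u),
\end{equation}
where $A$ is smooth and $pfA$ lies between $V^{1+p}$ and $\bar V^{1+p}$.
\end{proposition}

\begin{proof}
The first two identities restate $h_{\theta\theta}+h=1/\kappa$ and \eqref{flow}. The third follows by differentiating the first. They give \eqref{diff} with $A^{-1}=pf\int_0^1(sV+(1-s)\bar V)^{-1-p}\,ds$.
\end{proof}

We will often regard $U=\phi(\theta)/\cos\theta$ as a function of $x=\tan\theta$. Then
\begin{equation}\label{chart}
U_x=\phi\sin\theta+\phi_\theta\cos\theta,\qquad U_{xx}=\cos^3\theta\,(\phi_{\theta\theta}+\phi).
\end{equation}
If $\phi$ is a support function, then $U_x$ is the height of the boundary point with normal angle $\theta$.

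For compact solutions the next result is a case of the Harnack inequality of Andrews \cite{A94}. We also need it for noncompact solutions, with no assumption at infinity.

\begin{proposition}\label{harnack}
A solution on $[0,T]$ satisfies $V_t/V\ge-\frac1{(1+p)t}$ for $0<t<T$. For compact solutions, the condition $V_t\ge0$ is preserved.
\end{proposition}

\begin{proof}
The function $Q=V_t/V$ satisfies
\[
Q_t=\frac{V^{1+p}}{pf}\Big(Q_{\theta\theta}+2\frac{V_\theta}{V}Q_\theta\Big)+(1+p)Q^2 ,
\]
so in the compact case both claims follow from the maximum principle.

The inequality says that $h$ is a concave function of $t^{p/(1+p)}$, a property that passes to pointwise limits. Given a noncompact solution, exhaust $\inte K_0$ by an increasing sequence of smooth convex bodies $K_0^j$ with positive curvature. Their evolutions satisfy $K^j_t\subset K_t^{j+1}\subset K_t$. It suffices to show that $\bigcup_jK_t^j$ is dense in $K_t$ for $t<T$.

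We use ellipses as barriers. An ellipse with support function $h_E=(a^2\sin^2\theta+b^2\cos^2\theta)^{1/2}$ has curvature $h_E^3/(ab)^2$, and $h_E^{1+3\alpha}\le a^{1+3\alpha}\sin^2\theta+b^{1+3\alpha}\cos^2\theta$. Hence, if
\[
a'=-(\max g)\,a^\alpha b^{-2\alpha},\qquad b'=-(\max g)\,b^\alpha a^{-2\alpha},
\]
it shrinks at least as fast as \eqref{flow} prescribes. While $a\ge a(0)/2$ and $b\ge1$, the function $b$ decays at most at a fixed exponential rate. So for given $a(0)$, the ellipse survives beyond time $T$ once $b(0)$ is large.

Suppose that $B_\rho(0)\subset K_0$, and fix $\lambda<1$. By convexity, each $z\in\lambda K_0\cap\partial B_R$ is the center of an ellipse in $\inte K_0$ with semi-axes $\frac{1-\lambda}2\rho$ and $\frac{1-\lambda}2R$. Taking first $R$ and then $j$ large, we obtain
\[
\lambda K_0\cap\partial B_R\subset\inte K^j_T,\qquad \lambda K_0\cap\overline B_R\subset\inte K^j_0 .
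\]
The dilated solution $\lambda K_{t/\lambda^{1+\alpha}}$ lies in $\lambda K_0$. Its part in $\overline B_R$ therefore cannot first touch $\partial K_t^j$ on $\partial B_R$, and by the strong maximum principle it cannot do so in $B_R$. Thus $\lambda K_{t/\lambda^{1+\alpha}}\subset\bigcup_jK^j_t$ for $t\le\lambda^{1+\alpha}T$. Now let $\lambda\to1$.
\end{proof}

Sending the initial time to $-\infty$, we obtain the following.

\begin{corollary}\label{mono}
Every ancient solution satisfies $V_t\ge0$, or equivalently $V_{\theta\theta}+V\ge0$.
\end{corollary}

\section{Translators}

We first find the translators, by the computation used in \cite{BR} for $\alpha=1$. After a rotation, the velocity is $-\sigma e_1$ with $\sigma>0$. Then $V=\sigma\cos\theta$, so the radius of curvature is $f(\sigma\cos\theta)^{-p}$ for $|\theta|<\frac\pi2$. This determines the curve up to translation. Both ends have infinite length since $p\ge1$. The smallest slab containing the curve is horizontal, and its width is
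\begin{equation}\label{width}
w=\sigma^{-p}\int_{-\pi/2}^{\pi/2}f\cos^{1-p}\theta\,d\theta,
\end{equation}
which is finite since $p<2$.

\begin{theorem}\label{noncompact}
For each direction and width there is exactly one translator, up to translation. Every noncompact ancient solution is a translator.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{width}. For the second, fix a time. After a rotation, the normal angles fill an interval $(-\theta_0,\theta_0)$ with $\theta_0\le\frac\pi2$. Both ends have infinite length and $ds=fV^{-p}d\theta$, so $\liminf V=0$ at both endpoints. By Corollary \ref{mono} and \eqref{chart}, $F=V/\cos\theta$ is a positive convex function of $x=\tan\theta$.

If $\theta_0<\frac\pi2$, then $\liminf F=0$ at both endpoints, which is impossible. So $F$ is convex on $\rr$, with $\liminf F/|x|=0$ at both ends, and hence it is constant. Thus at each time $V=\langle z(t),\N\rangle$ for some vector $z(t)$. By \eqref{evol} we have $V_t=0$, so $z$ is constant.
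\end{proof}

\section{Compact Solutions}

In this section we show that a compact ancient solution is either of type I or an oval, and we construct the ovals.

Call a smooth positive function $V$ on $S^1$ \emph{admissible} if
\begin{equation}\label{closing}
V_{\theta\theta}+V\ge0\qquad\text{and}\qquad\int fV^{-p}\,\N=0 .
\end{equation}
The first condition says that $V$ is the support function of a convex body $W$. In particular $|V_\theta|\le\max V$. The second says that $V$ is the speed of a closed curve, whose length is $\int fV^{-p}$. We define the mean $\beta$ of $V$ by
\[
\Phi(\beta)\int f=\int f\,\Phi(V).
\]
Up to normalization, this is the usual entropy of the flow (cf.\ \cite{GL,A98}). By John's theorem there are a point $z$ and an origin-centered ellipse $E$, with semi-axes $a\le b$, such that $z+E\subset W\subset z+2E$.

\begin{lemma}\label{static}
If $V$ is admissible, then
\[
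cb\le\beta\le\max V\le4b\qquad\text{and}\qquad\int fV^{-p}\le Cb^{-p}\Big(\frac ba\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Rotate so that the major axis of $E$ is horizontal, and let $h_E$ be the support function of $E$. Since $0\in W$ we have $z\in2E$, so
\[
h_E+\langle z,\N\rangle\le V\le4h_E .
\]
Multiplying the first inequality by $fV^{-p}$ and using \eqref{closing}, we get $\int fh_EV^{-p}\le\int fV^{1-p}$. By concavity $\Phi(h_E)\le\Phi(V)+V^{-p}(h_E-V)$, and so
\[
\int f\Phi(V)\ge\int f\Phi(h_E)\ge\int f\Phi(b|\cos\theta|).
\]
The last integral converges because $p<2$. Hence $\beta\ge cb$, which proves the first claim. It also gives
\begin{equation}\label{weighted}
\int fh_EV^{-p}\le\beta^{1-p}\int f\le Cb^{1-p}.
\end{equation}

For $|\theta|\le\frac\pi3$ we have $h_E\ge b/2$ and $V\le V(0)+4a$. So \eqref{weighted} gives $V(0)+4a\ge c_0b$ for some constant $c_0>0$, and likewise $V(\pi)+4a\ge c_0b$. Let $\delta=\min\{c_0/8,1/2\}$. If $a\ge\delta b$, the second claim follows from \eqref{weighted}. We may therefore assume that $a<\delta b$, and then $V(0),V(\pi)\ge4\delta b$.

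We claim that $V\ge\delta h_E$ on at least one of the half circles $\{\pm\sin\theta\ge0\}$. Extend $V$ and $h_E$ to convex $1$-homogeneous functions on $\rr^2$. If the claim fails, there are vectors $\xi_+$ and $\xi_-$ in the upper and lower half planes with $h_E(\xi_\pm)=1$ and $V(\xi_\pm)<\delta$. They satisfy $\langle z,\xi_\pm\rangle<\delta-1\le-\frac12$. Some convex combination $\xi$ of them is horizontal, and it has $V(\xi)<\delta$ and $\langle z,\xi\rangle<-\frac12$. Since $z\in2E$, this forces $h_E(\xi)>\frac14$. But then $V(\xi)\ge4\delta h_E(\xi)>\delta$, a contradiction.

By \eqref{closing}, the two half circles contribute equally to $\int fV^{-p}|\sin\theta|$. Therefore
\[
\int fV^{-p}|\sin\theta|\le C\int h_E^{-p}\le C\int(a+b|\cos\theta|)^{-p}\le Cb^{-p}\Big(\frac ba\Big)^{1/q},
\]
where for $p=1$ we bounded a logarithm by a fourth root. Finally, $\int fV^{-p}|\cos\theta|\le Cb^{-p}$ by \eqref{weighted}. Adding these two estimates finishes the proof.
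\end{proof}

We call a compact solution \emph{admissible} if it shrinks to the origin at time $0$ and has $V_t\ge0$. After a translation, every compact ancient solution is admissible. The bodies $W_t$ of an admissible solution increase with $t$, and
\begin{equation}\label{hV}
h(\theta,t)=\int_t^0V(\theta,s)\,ds\ge|t|\,V(\theta,t).
\end{equation}
We write $|W_t|$ for the area of $W_t$.

\begin{proposition}\label{key}
An admissible solution on $[s,0)$ satisfies, for $s\le t<0$,
\begin{enumerate}[label=(\roman*)]
\item $|W_t|\le C\beta(t)^2\big(|t|\,\beta(t)^{1+p}\big)^{-q}$,
\item $V(\cdot,t)\le C\big(\beta(s)+|t|^{-1/(1+p)}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{hV}, the length of $\Gamma_t$ is $\int h\ge|t|\int V\ge4|t|b$. Lemma \ref{static} then gives $a\le Cb(|t|b^{1+p})^{-q}$. Since $|W_t|\le4\pi ab$ and $b$ is comparable to $\beta$, we have (i).

By \eqref{evol},
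\begin{equation}\label{entropy}
\beta^{-p}\beta'\int f=\frac{d}{dt}\int f\Phi(V)=\frac1p\int V(V_{\theta\theta}+V)=\frac2p|W_t| .
\end{equation}
With $k=(1+p)(q-1)>0$, part (i) turns this into $(\beta^k)'\le C|t|^{-q}$. Hence $\beta(t)^k\le\beta(s)^k+C|t|^{1-q}$, which gives (ii).
\end{proof}

\begin{corollary}\label{compactness}
A sequence of admissible solutions on $[s_j,0)$, with $s_j\to-\infty$ and $\beta(s_j)$ bounded, has a subsequence that converges locally smoothly to an admissible ancient solution.
\end{corollary}

\begin{proof}
On a compact time interval, Proposition \ref{key} gives a uniform bound $V,|V_\theta|\le\Lambda$. Together with \eqref{hV} it also bounds $h$, and so the length. The length is at least $c\int_0^1(\min V+\Lambda\theta)^{-p}d\theta$. Since $p\ge1$, it follows that $\min V$ is bounded away from zero. The equation for $V$ is thus uniformly parabolic, and the Krylov--Safonov and Schauder estimates bound all derivatives. The bound on $h$ tends to zero as $t\to0$, so any limit shrinks to the origin.
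\end{proof}

For an admissible ancient solution let $W_{-\infty}=\bigcap_tW_t$. Its support function $V_{-\infty}$ is the uniform limit of $V$ as $t\to-\infty$.

\begin{theorem}\label{dichotomy}
For an admissible ancient solution, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $W_{-\infty}=\{0\}$. In this case the solution is entire, and $c\le|t|^{1/(1+p)}V\le C$ for all $t<0$.
\item After a rotation, $W_{-\infty}=[-\sigma_-,\sigma_+]\times\{0\}$ with $\sigma_\pm>0$. In this case the solution has a smallest slab, which is horizontal and has width
\begin{equation}\label{speeds}
w=\sigma_\pm^{-p}\int_{\{\pm\cos\theta>0\}}f\,|\cos\theta|^{1-p}.
\end{equation}
Moreover, for some $C'$ depending on the solution and all $t\le-1$,
\begin{equation}\label{pinch}
V_{-\infty}\le V\le C'\big(|\cos\theta|+|t|^{-q}\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
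If $W_{-\infty}=\{0\}$, letting $s\to-\infty$ in Proposition \ref{key} gives the upper bound in (i). The lower bound at $t=-1$ follows as in the previous proof, and at other times by dilation. By \eqref{hV} the solution is entire.

Otherwise $\beta$ lies between two positive constants for $t\le-1$, so $|W_t|\le C'|t|^{-q}$. Hence $W_{-\infty}$ is a segment containing the origin, which we take to be horizontal. The body $W_t$ contains triangles with base $W_{-\infty}$ and heights $V(\pm\frac\pi2,t)$. So $V(\pm\frac\pi2,t)\le C'|t|^{-q}$, which gives \eqref{pinch}. Since $q>1$, the numbers $h(\pm\frac\pi2,t)$ stay bounded as $t\to-\infty$. For either choice of sign we have
\[
h(\tfrac\pi2,t)+h(-\tfrac\pi2,t)=\int_{\{\pm\cos\theta>0\}}fV^{-p}|\cos\theta| .
\]
Monotone convergence now gives $\sigma_\pm>0$ and \eqref{speeds}.
\end{proof}

To produce admissible solutions we center a convex body at its entropy point, a device used by Andrews--Guan--Ni \cite{AGN}.

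\begin{lemma}\label{center}
If $\phi$ is smooth and $\phi_{\theta\theta}+\phi>0$, then $\phi-\langle z,\N\rangle$ is admissible for exactly one $z\in\rr^2$, and $z$ depends continuously on $\phi$.
\end{lemma}

\begin{proof}
Let $W$ be the body with support function $\phi$. The points we seek are the critical points in $\inte W$ of $z\mapsto\int f\Phi(\phi-\langle z,\N\rangle)$. This function is concave and upper semicontinuous on $W$, with values in $[-\infty,\infty)$, and its Hessian is negative definite in $\inte W$.

If $z_0\in\partial W$, then $\phi-\langle z_0,\N\rangle$ vanishes at a single angle $\theta_0$, and does so to second order. Hence the derivative of our function in the direction $-\N(\theta_0)$, taken at $z_0-\e\N(\theta_0)$, tends to $+\infty$ as $\e\to0$. So the maximum is attained in $\inte W$. Continuity follows from the implicit function theorem.
\end{proof}

By Proposition \ref{harnack}, the closed curve with speed $\phi-\langle z,\N\rangle$ evolves, after a translation in space and time, as an admissible solution. We call it the solution \emph{generated} by $\phi$.

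\begin{theorem}\label{existence}
Every slab is the smallest slab of some oval.
\end{theorem}

\begin{proof}
By rotating, translating and dilating, it is enough to find one oval in a horizontal slab. Consider the solutions on $[s_j,0)$ generated by $\phi_j=(\cos^2\theta+j^{-2}\sin^2\theta)^{1/2}$. Their initial speeds are at most $2\phi_j\le2$. So their initial lengths are at least $c\int\phi_j^{-p}$, which tends to infinity. By Proposition \ref{key} and \eqref{hV}, these lengths are at most $C(1+|s_j|)$. Thus $s_j\to-\infty$.

Along a subsequence, the solutions converge by Corollary \ref{compactness}, and the ellipses $W_{s_j}$ converge to a horizontal segment of length $2$. For the limit solution this segment lies in $W_{-\infty}$, so Theorem \ref{dichotomy}(ii) applies.
\end{proof}

\begin{remark}\label{range}
For positive $\alpha\notin(\frac12,1]$ there are no ovals with $\kappa>0$. Indeed, Corollary \ref{mono} holds for compact solutions and every $\alpha>0$. By \eqref{hV}, an oval in a horizontal slab has $W_{-\infty}$ contained in the horizontal axis. Then \eqref{speeds} holds as before, and it forces $\sigma_\pm>0$ and $p<2$. The length of $\Gamma_t$ is unbounded and is at most $\int fV_{-\infty}^{-p}$, which forces $p\ge1$.
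\end{remark}

\section{Entire Solutions}

We now describe the solutions in Theorem \ref{dichotomy}(i). Put
\[
\lambda=\big((1+\alpha)|t|\big)^{1/(1+\alpha)},\qquad\tau=-\log\lambda,\qquad H=h/\lambda .
\]
Dilations become shifts in $\tau$, and the flow becomes
\begin{equation}\label{rescaled}
H_\tau=H-g\,(H_{\theta\theta}+H)^{-\alpha}.
\end{equation}
Up to translation, the shrinkers correspond to the set $\Sh$ of positive solutions on $S^1$ of
\[
\M(H):=H_{\theta\theta}+H-fH^{-p}=0 .
\]
Let $\A\supset\Sh$ be the set of all time slices $H(\cdot,\tau)$ of entire admissible ancient solutions. By Theorem \ref{dichotomy} and Corollary \ref{compactness}, $\A$ is compact in $C^\infty(S^1)$, and on $\A$ both $H$ and $H_{\theta\theta}+H$ lie between $c$ and $C$. If $\beta(s_j)\to0$ in Corollary \ref{compactness}, then the limit is entire by Proposition \ref{key}. Applying this to large dilations of an oval shows that $\A$ is not empty.

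The next proof is Simon's argument \cite{simon}. For $g\equiv1$, backward limits of this kind were studied by Choi--Sun \cite{CS2}.

\begin{proposition}\label{limits}
For an entire admissible ancient solution, $H(\cdot,\tau)$ converges smoothly to limits $H_\pm\in\Sh$ as $\tau\to\pm\infty$. If $H_+=H_-$, then the solution is a shrinker.
\end{proposition}

\begin{proof}
The functional
\[
\J(H)=\int\Big(\tfrac12H_\theta^2-\tfrac12H^2+f\Phi(H)\Big)
\]
has $L^2$ gradient $-\M(H)$. Since $H=g\,(fH^{-p})^{-\alpha}$, the mean value theorem turns \eqref{rescaled} into $H_\tau=\mu\M(H)$, where $\mu$ is a function with $c\le\mu\le C$. Hence, in $L^2$ norms,
\begin{equation}\label{gradient}
-\frac d{d\tau}\J(H)\ge c\|\M(H)\|^2\ge c\|\M(H)\|\,\|H_\tau\| .
\end{equation}
As $\J$ is bounded on $\A$, there are $\tau_j\to-\infty$ and $H_-\in\Sh$ with $H(\cdot,\tau_j)\to H_-$.

The integrand of $\J$ is uniformly convex in $H_\theta$, and for $H>0$ it is analytic in $(H,H_\theta)$, uniformly in $\theta$. By the \L ojasiewicz--Simon inequality \cite[Theorem 3]{simon}, there is $\eta\in(0,\frac12)$ such that
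\[
|\J(H)-\J(H_-)|^{1-\eta}\le C'\|\M(H)\|
\]
on a $C^3$ neighborhood of $H_-$. Follow the orbit backwards from $\tau_j$. By \eqref{gradient}, its $L^2$ length up to the first exit from this neighborhood is at most $C'|\J(H(\cdot,\tau_j))-\J(H_-)|^\eta$, which tends to zero as $j\to\infty$. The $L^2$ and $C^\infty$ topologies agree on $\A$. So for large $j$ there is no exit, and $H\to H_-$.

The argument for $\tau\to+\infty$ is the same. If $H_+=H_-$, then $\J$ is constant along the orbit, and $\M(H)=0$ by \eqref{gradient}.
\end{proof}

\begin{theorem}\label{iff}
We have $\A=\Sh$ if and only if $\Sh$ is a single point.
\end{theorem}

\begin{proof}
If $\Sh$ is a point, then $\A=\Sh$ by Proposition \ref{limits}.

For the converse, we first describe $\Sh$ for an arbitrary $g$. The map $\Pi(H)=(H(0),H_\theta(0))$ takes $\Sh$ homeomorphically onto a nonempty compact set $Z\subset\rr^2$. This is the fixed point set of the period map of the ordinary differential equation $\M(H)=0$, and the period map is real analytic on its open domain. If $Z$ had an interior point, it would contain a component of that domain. This component would be both open and compact, which is absurd. So near each of its points, $Z$ is the zero set of a nonzero analytic function of two variables. Such a set consists locally of the point and an even number of arcs issuing from it \cite{sullivan}. Hence $Z$ is a finite graph with no vertex of degree one.

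Fix $H_*\in\Sh$ and consider the compact set
\[
\mathcal C=\{(1-s)H+sH_*:H\in\Sh,\ 0\le s\le1\}.
\]
For $\phi\in\mathcal C$, dilate the solution generated by $\phi$ so that it starts at $\tau=0$, and let $H^\phi$ be the corresponding solution of \eqref{rescaled}. If $\phi\in\Sh$, then $\phi$ is admissible and $H^\phi\equiv\phi$.

For fixed $\tau$, the point $\Pi(H^\phi(\cdot,\tau))$ depends continuously on $\phi$. Indeed, the initial curve does so up to translation, by Lemma \ref{center}. Nearby curves lie between slight dilations of each other. So by comparison, the extinction time, the extinction point and the support functions at later times vary continuously. Finally, if smooth support functions converge uniformly to a smooth one, then their first derivatives converge too.

Moreover, the $C^1$ distance from $H^\phi(\cdot,\tau)$ to $\A$ tends to zero as $\tau\to\infty$, uniformly in $\phi\in\mathcal C$. To see this, let $\phi_j\in\mathcal C$ and $\tau_j\to\infty$. The shifted solutions $H^{\phi_j}(\cdot,\tau_j+\cdot)$ correspond to admissible solutions with $s_j\to-\infty$ and $\beta(s_j)\to0$, so a subsequence converges to an entire one.

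Now suppose that $\A=\Sh$. For large $\tau$, the homotopy
\[
(\Pi(H),s)\mapsto\Pi\big(H^{(1-s)H+sH_*}(\cdot,\tau)\big)
\]
contracts $Z$ to a point within any prescribed neighborhood of $Z$. So $Z$ is connected. It also contains no simple closed curve, since such a curve would wind around some point that is not in $Z$. Thus $Z$ is a finite tree with no vertex of degree one, that is, a point.
\end{proof}

For generic $g$ we can parametrize the entire solutions. The linearization of \eqref{rescaled} at $H\in\Sh$ is
\[
L\phi=\phi+\frac{\alpha H}{H_{\theta\theta}+H}\,(\phi_{\theta\theta}+\phi).
\]
We call $H$ \emph{nondegenerate} if $\ker L=0$. Its \emph{index} is the number of positive eigenvalues of $L$, counted with multiplicity. Three of these, with eigenfunctions $H$, $\cos\theta$ and $\sin\theta$, come from translations in time and space. For $g\equiv1$ and small $\alpha$, ancient solutions were constructed from unstable shrinkers in \cite{CS1}. Below, $\dim$ denotes topological dimension.

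\begin{proposition}\label{unstable}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For an open and dense set of smooth positive factors $g$, the set $\Sh$ is finite and all its elements are nondegenerate.
\item Let $H_*\in\Sh$ be nondegenerate with index $m$. Then the solutions of \eqref{rescaled} that converge to $H_*$ as $\tau\to-\infty$ are the shifts in $\tau$ of a family parametrized by an $m$-dimensional disc. Moreover, $\dim\A\ge m-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\Sh=\Theta^{-1}(f)$, where $\Theta(H)=H^p(H_{\theta\theta}+H)$ maps positive $C^2$ functions to $C^0$. At a point of $\Sh$, the derivative $D\Theta$ is a positive function times $L$, and it is Fredholm of index zero. The bounds on $\Sh$ are locally uniform in $f$, so if $f_j\to f$, then solutions for $f_j$ subconverge to solutions for $f$. Nondegeneracy of all of $\Sh$ is therefore an open condition. It implies that $\Sh$ is discrete, and so finite.

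For density, fix $f$. By compactness there is a finite dimensional space $\mathcal T$ of trigonometric polynomials with $\mathcal T+\operatorname{im}D\Theta=C^0$ at every point of $\Sh$. The same then holds at all solutions of $\Theta(H)=f+\chi$ with $\chi\in\mathcal T$ small. These pairs $(H,\chi)$ form a smooth manifold of dimension $\dim\mathcal T$. By Sard's theorem, almost every small $\chi$ is a regular value of the projection to $\mathcal T$, and for such $\chi$ all solutions are nondegenerate.

(ii) We use the unstable manifold theorem for fully nonlinear parabolic equations \cite[Section 9.1]{lunardi}. It gives an $m$-dimensional disc $D$ of functions through $H_*$ with two properties. Each point of $D$ is the value at $\tau=0$ of a solution that converges to $H_*$ as $\tau\to-\infty$. Every solution that stays sufficiently close to $H_*$ for $\tau\le0$ is one of these. This proves the first claim.

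These solutions are entire, so $D$ lies in the image of the map
\[
\A\times\rr^2\times\rr_+\ni(H,z,\lambda)\mapsto\lambda H+\langle z,\N\rangle .
\]
This map is continuous. It is also injective, because the extinction point and lifetime of a curve determine $z$ and $\lambda$. Its domain is a countable union of compact sets, so by Baire's theorem an open piece of $D$ embeds in $\A\times\rr^3$. Hence $m\le\dim\A+3$.
\end{proof}

\begin{corollary}\label{large}
For ACSF with $g=1+\rho\cos\theta$, and for all $\rho\in(0,1)$ outside a sequence tending to $1$,
\[
\dim(\A\setminus\Sh)\ge\frac{\sqrt7}{2\pi}\log\frac1{1-\rho}-C_0,
\]
where $C_0$ is an absolute constant.
\end{corollary}

\begin{proof}
Here $H=g$ belongs to $\Sh$. Novaga--Stancu \cite[Theorem 1.2]{NS} proved that it is nondegenerate for $\rho$ outside such a sequence, and that its index is $\frac{\sqrt7}{2\pi}\log\frac1{1-\rho}+O(1)$. The claim follows from Proposition \ref{unstable} and the fact that $\Sh$ is homeomorphic to a finite graph.
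\end{proof}

\section{Uniqueness}

It remains to show that an oval is determined by its slab. For $\alpha=1$ this is the result of \cite{BR}. For $\alpha\le\frac23$ the area estimates used in \cite{betal,BR} are not available, so we estimate the difference of two ovals directly.

Let $h$ and $\bar h$ be two ovals, both extinct at time $0$, whose smallest slab is $\rr\times(-\frac w2,\frac w2)$. Put $u=h-\bar h$. By \eqref{speeds}, the two ovals have the same limit speed
\[
V_{-\infty}=\sigma_+(\cos\theta)_++\sigma_-(\cos\theta)_- ,
\]
where $(\cos\theta)_\pm=\max\{\pm\cos\theta,0\}$. In this section constants may depend on the two solutions, and all estimates are for $t\le-1$. By \eqref{pinch}, the coefficient in \eqref{diff} satisfies
\begin{equation}\label{Abound}
c\,|\cos\theta|^{1+p}\le A\le C\big(|\cos\theta|+|t|^{-q}\big)^{1+p}.
\end{equation}

We also have, uniformly in $\theta$ as $t\to-\infty$,
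\begin{equation}\label{rough}
|u|\le o(1)\,\big(1+|t||\cos\theta|\big).
\end{equation}
Indeed, $h\le\frac w2|\sin\theta|+h(0,t)(\cos\theta)_++h(\pi,t)(\cos\theta)_-$, while $h(0,t)/|t|\to\sigma_+$ and $h(\pi,t)/|t|\to\sigma_-$. In the other direction, given $\eta>0$, choose $t_0$ with $h(\pm\frac\pi2,t_0)>\frac w2-\eta$. Then for $t<t_0$,
\[
h(\cdot,t)\ge h(\cdot,t_0)+(t_0-t)V_{-\infty}\ge(\tfrac w2-\eta)|\sin\theta|-C_\eta|\cos\theta|+|t|V_{-\infty}.
\]
The same bounds hold for $\bar h$, and \eqref{rough} follows.

The next two lemmas combine to lower the growth rate of $u$ by a fixed amount.

\begin{lemma}\label{sides}
Let $p>1$ and $\gamma\in[0,1]$. If $|u|\le C|t|^\gamma$, then
\[
|u|\le C|t|^\gamma\big(|\cos\theta|+|t|^{-q}\big).
\]
\end{lemma}

\begin{proof}
We only need to consider $|\theta\mp\frac\pi2|\le\frac\pi4$. There put
\[
x=\cot\theta\in[-1,1],\qquad U=\frac u{|\sin\theta|},\qquad\e=|t|^{-q},\qquad\psi=(x^2+\e^2)^{1/2}.
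\]
By \eqref{diff}, \eqref{chart} and \eqref{Abound}, we have $U_t=BU_{xx}$ with $c|x|^{1+p}\le B\le C\psi^{1+p}$. Since $\e^{p-1}=|t|^{-1}$,
\[
B\psi_{xx}=B\e^2\psi^{-3}\le C\e^p=C|t|^{-1}\e .
\]
Considering $|x|\ge\e$ and $|x|\le\e$ separately, we also find
\[
-B\,(\psi^{2-p})_{xx}=(2-p)B\psi^{-2-p}\big((p-1)x^2-\e^2\big)\ge c\psi-C\e .
\]
Define
\[
\Psi_\gamma=|t|^\gamma\psi+M|t|^{\gamma-1}\psi^{2-p}+M'|t|^{\gamma-q}.
\]
Both $\psi$ and $|t|^{\gamma-1}$ are nondecreasing in $t$. Hence
\[
(\partial_t-B\partial_x^2)\Psi_\gamma\ge|t|^{\gamma-1}\big(-\psi-C\e+M(c\psi-C\e)+M'(q-1)\e\big)\ge0
\]
if we take first $M$ and then $M'$ large. Since $|t|^{-1}\le\psi^{p-1}$, we have $|t|^\gamma\psi\le\Psi_\gamma\le C|t|^\gamma\psi$.

For any $\eta>0$, the inequality $|U|\le C\Psi_\gamma+\eta(1+\Psi_1)$ holds at $x=\pm1$ by hypothesis, and at all sufficiently negative times by \eqref{rough}. By the maximum principle it holds everywhere. Now let $\eta\to0$.
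\end{proof}

\begin{lemma}\label{tips}
Let $p>1$, $\gamma\in[0,1]$ and $q'\in(1,q)$. If $|u|\le C|t|^\gamma$, then $|u_t|\le C|t|^{\gamma-q'}$.
\end{lemma}

\begin{proof}
We treat $|\theta|<\frac\pi2$, as the other half circle is handled in the same way. Put $x=\tan\theta$ and $U=u/\cos\theta$, so that $U_t=BU_{xx}$ with $B=A\cos^{-4}\theta$. Fix $t_0\le-1$ and let $R=|t_0|^{q'}$. Note that $R^{p-1}=|t_0|^{q'/q}\le|t_0|$. For $|x|\le2R$ and $3t_0\le t\le t_0$ we have $\cos\theta\ge c|t|^{-q}$. So in this region, \eqref{Abound} and Lemma \ref{sides} give
\[
c(1+|x|)^{3-p}\le B\le C(1+|x|)^{3-p},\qquad|U|\le C|t_0|^\gamma .
\]

Let $P=U_x$, which solves $P_t=(BP_x)_x$. In one space dimension, a smooth solution of $U_t=BU_{xx}$ on a unit cylinder has its gradient bounded in the interior by $C\sup|U|$, where $C$ depends only on the upper and lower bounds for $B$ \cite{kruzhkov}. (Testing with $U_{xx}$ times a cutoff and interpolating bounds $U_x$ in $L^2$, and Moser's estimate applies to the equation for $U_x$.) We apply this on cylinders of width $R$ and duration $R^{p-1}$ centered at $x=\pm R$, where the rescaled equation is uniformly parabolic. The result is
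\[
|P(\pm R,t)|\le\Lambda:=C|t_0|^{\gamma-q'}\qquad\text{for }2t_0\le t\le t_0 .
\]

For these times $\varphi=(|P|-\Lambda)_+$ vanishes at $x=\pm R$. Since $1<p<2$, the Cauchy--Schwarz inequality gives
\[
\varphi(x)^2\le C(1+|x|)^{p-2}\int_{-R}^RB\varphi_x^2\,dx,\qquad\text{so}\qquad\int_{-R}^R\varphi^2\,dx\le CR^{p-1}\int_{-R}^RB\varphi_x^2\,dx .
\]
Therefore
\[
\frac d{dt}\int_{-R}^R\varphi^2\,dx=-2\int_{-R}^RB\varphi_x^2\,dx\le-cR^{1-p}\int_{-R}^R\varphi^2\,dx .
\]
By \eqref{chart}, $P$ is the difference of the heights of two points in the slab, so $|P|\le w$. At time $t_0$ we thus have $\int_{-R}^R\varphi^2\,dx\le2Rw^2\exp(-c|t_0|^{1-q'/q})$, which decays faster than any power of $|t_0|$. Hence
\begin{equation}\label{Pbound}
\|P(\cdot,t_0)\|_{L^2(-1,1)}\le C|t_0|^{\gamma-q'} .
\end{equation}

Next, $U_t=(\bar V-V)/\cos\theta$. By \eqref{chart} again, $U_{tx}$ is the difference of the heights of a point of $\bar W_t$ and a point of $W_t$. So \eqref{pinch} gives $|U_t(x,t)-U_t(0,t)|\le C|t|^{-q}|x|$ for all $x\in\rr$. We insert this and \eqref{Pbound} into the identity
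\[
\int_{-1}^1(1-x^2)\frac{U_t}B\,dx=\int_{-1}^1(1-x^2)P_x\,dx=2\int_{-1}^1xP\,dx
\]
and obtain $|U_t(0,t_0)|\le C|t_0|^{\gamma-q'}$. Finally, $|u_t|=|U_t|\cos\theta\le|U_t(0,t)|+C|t|^{-q}$.
\end{proof}

\begin{lemma}\label{converge}
For every $p\in[1,2)$ there are constants $c_\pm\in\rr$ such that $u\to c_+(\cos\theta)_++c_-(\cos\theta)_-$ uniformly as $t\to-\infty$.
\end{lemma}

\begin{proof}
We first show that $\max_\theta|u_t|$ is integrable at $-\infty$. If $p=1$, then \eqref{entropy} and Proposition \ref{key}(i) give
\[
c\int(V-V_{-\infty})\le\int f\log\frac V{V_{-\infty}}=2\int_{-\infty}^t|W_s|\,ds\le C|t|^{-3}.
\]
The function $V-V_{-\infty}$ is nonnegative and uniformly Lipschitz, so it is at most $C|t|^{-3/2}$. The same holds for $\bar V$, and so $|u_t|\le C|t|^{-3/2}$.

If $p>1$, fix $\delta>0$ with $q'=1+2\delta<q$. We know that $|u|\le C|t|^\gamma$ for $\gamma=1$. Whenever this holds for some $\gamma\in[2\delta,1]$, Lemma \ref{tips} and an integration in time show that it holds for $\gamma-\delta$. After finitely many steps we have $0<\gamma<2\delta$, and then the bound in Lemma \ref{tips} is integrable.

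In both cases, then, $u$ has a uniform limit. The limit vanishes at $\theta=\pm\frac\pi2$, since the slabs agree. Away from these two angles, $u_{\theta\theta}+u=f(V^{-p}-\bar V^{-p})\to0$ locally uniformly. So the limit has the stated form.
\end{proof}

We finish with the sliding argument used in \cite{BLT,betal,BR}.

\begin{proposition}\label{unique}
Two ovals with the same smallest slab agree up to a translation in space and time.
\end{proposition}

\begin{proof}
Translating $\bar h$ horizontally changes the limit in Lemma \ref{converge} by a multiple of $\cos\theta$. Translating it in time changes the limit by a multiple of $V_{-\infty}$. These two functions span the same space as $(\cos\theta)_\pm$, so we may assume that the limit is zero.

For $\delta>0$, the function $u^\delta=h(\cdot,t-\delta)-\bar h(\cdot,t)$ then converges uniformly to $\delta V_{-\infty}$. In particular there is $t_\delta$ such that $u^\delta>0$ at $\theta=0$ and $\theta=\pi$ for all $t\le t_\delta$. For $\e>0$, the function $u^\delta+\e|\sin\theta|$ solves an equation of the form \eqref{diff} on each of $[0,\pi]$ and $[-\pi,0]$. It is positive at the endpoints for $t\le t_\delta$, and positive everywhere at all sufficiently negative times. By the maximum principle it is positive for all $t\le t_\delta$.

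Letting $\e\to0$ gives $\bar K_t\subset K_{t-\delta}$ for $t\le t_\delta$, and by comparison this persists as long as both solutions exist. Letting $\delta\to0$ gives $\bar K_t\subset K_t$. The opposite inclusion follows by exchanging the two solutions.
\end{proof}

\begin{theorem}\label{main}
Let $g:S^1\to\rr_+$ be smooth and let $\alpha\in(\frac12,1]$. Up to translations in space and time, every convex ancient solution to \eqref{flow} is exactly one of the following.
\begin{enumerate}[label=(\roman*)]
\item A translator in a slab. For each $v\in S^1$ and $w>0$, exactly one moves in the direction $v$ and has a smallest slab of width $w$.
\item An oval. For each $v\in S^1$ and $w>0$, exactly one has a smallest slab that is parallel to $v$ and of width $w$.
\item A shrinker.
\item A connecting solution: a compact entire solution whose rescalings converge smoothly to one shrinker as $t\to-\infty$, and to a different shrinker at the extinction time.
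\end{enumerate}
Connecting solutions exist if and only if there is more than one shrinker.
\end{theorem}

\begin{proof}
By Theorem \ref{noncompact}, the noncompact solutions are those in (i). By Theorem \ref{dichotomy}, a compact solution is either an oval or entire. Theorem \ref{existence} and Proposition \ref{unique} give the description of the ovals in (ii). By Proposition \ref{limits}, a compact entire solution belongs to (iii) or (iv). The last statement is Theorem \ref{iff}.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $\alpha=1$ and $g$ is $\pi$-periodic, or that $\alpha\in(\frac12,1]$ and $g\equiv1$. Then, up to translations in space and time, the convex ancient solutions to \eqref{flow} are the translators, the ovals, and a single shrinker.
\end{corollary}

\begin{proof}
In the first case the shrinker is unique by \cite{gage,GL}. In the second, the only closed embedded shrinker is the circle, by \cite{A03}.
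\end{proof}

\end{document}
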